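\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\clo}[1]{\mathsf{#1}}
\newcommand{\ULC}{\Upsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Rf}{R_{\mathrm{fin}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}
\let\phi=\varphi
\let\hat=\widehat

\begin{document}

\title{Ultraclosed Clones for Arbitrary Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kearnes--Szendrei characterization of
$\lambda$-ultrainterpolable operations from finite $\lambda$ to all
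cardinals, and we determine how many finite covers the extension
requires. For $\lambda=\omega$, under the Continuum Hypothesis, the
optimal bound is the least $\omega_1$-strongly compact cardinal.
We also describe the ultraclosures of the clone of an arbitrary module,
and find a module of length two whose clone is not ultralocally closed.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-ary operation $f$ on a set $A$ is
\emph{$\lambda$-ultrainterpolable} by a clone $\clo{C}$ if, in every
ultrapower of $\langle A;\clo{C}\rangle$, the extension of $f$ can be
matched by a term operation on any $\lambda$ points. Kearnes and
Szendrei \cite{KS} extracted this notion from Vaggione's infinitary
Baker--Pixley Theorem \cite{V}. Their main theorem
\cite[Theorem~3.1]{KS} eliminates the ultrapowers when $\lambda$ is
finite: $f$ is $\lambda$-ultrainterpolable exactly when $A^n$ has a
finite cover such that $f$ agrees with a member of $\clo{C}$ on the
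union of any $\lambda$ sets from the cover.

For infinite $\lambda$ this condition says that $f\in\clo{C}$, which is
too strong. We show that the remedy is to use a family of finite covers
instead of a single one. That step is short. The harder question is how
large the family has to be. Call $\kappa$ a \emph{$\lambda$-bound} if
fewer than $\kappa$ covers suffice for all $A$, $\clo{C}$ and $f$. The
theorem of Kearnes and Szendrei says that $\omega$ is a $\lambda$-bound
when $\lambda$ is finite. For infinite $\lambda$ one would expect the
$\lambda$-bounds to be the $\lambda^+$-strongly compact cardinals.
We prove this for $\lambda=\omega$ under a mild restriction on the
continuum. We also show that it can fail without the restriction, and
that it can fail for uncountable $\lambda$ even under GCH.

Our results are as follows.
\begin{enumerate}
\item
A characterization of $\lambda$-ultrainterpolability for every cardinal
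$\lambda$ (Theorem~\ref{thm-char}), and a characterization of the
$\lambda$-bounds for every $\lambda$ (Theorem~\ref{thm-bound}).
Both are theorems of ZFC.
\item
An identification of the $\lambda$-bounds by standard large cardinal
properties. If no cardinal $\le2^\omega$ is weakly inaccessible, the
$\omega$-bounds are the $\omega_1$-strongly compact cardinals
(Theorem~\ref{thm-omega}). Under GCH, the bounds for any regular
$\lambda$ are described by indecomposable ultrafilters
(Theorem~\ref{thm-gch}). The failures mentioned above are in
Theorem~\ref{thm-indep}. For singular $\lambda$ we give no criterion
simpler than that of Theorem~\ref{thm-bound}.
\item
A converse to Vaggione's theorem for varieties (Theorem~\ref{thm-nu}).
\item
A description of the ultraclosures of the clone of any module
(Theorem~\ref{thm-module}). It is proved in \cite[Section~5]{KS} that
simple modules have ultralocally closed clones, and it is left open
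whether simplicity is needed. We show that the result fails for modules
of length two, that it holds for semisimple modules and for modules
over noetherian rings, and we find all commutative rings over which it
always holds (Theorems~\ref{thm-two}--\ref{thm-comm}).
\end{enumerate}

Items (1) and (2) rest on a translation into hypergraph coloring. It is
a known method to derive compactness of the chromatic number from
ultrafilters. It yields the de~Bruijn--Erd\H{o}s Theorem \cite{dBE},
Bagaria and Magidor \cite{BM2} used it with $\omega_1$-strongly compact
cardinals, and Shelah \cite{Sh} used it in a model of Ben-David and
Magidor. Our contribution lies in the converse direction. The closest
result known to us is that of Feller and Holy \cite{FH}, who
characterize $\lambda^+$-strong compactness, for regular $\lambda$, by
compactness for \emph{list} colorings. Lists distinguish the colors
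from one another, whereas our colors are interchangeable, and
Theorem~\ref{thm-indep} shows that this changes the answer. The same
theorem shows that compactness at $\kappa$ for countable colorings of
graphs need not make $\kappa$ an $\omega_1$-strongly compact cardinal.
This question is recorded as open in \cite{H}; we do not treat its
version for inaccessible $\kappa$.

\section{Preliminaries}

Let $A$ be a nonempty set, $f$ an $n$-ary operation on $A$, $T$ a set
of $n$-ary operations on $A$, and $\lambda$ a cardinal. For an
ultrafilter $\UU$ on a set $I$, write $f_\UU$ for the operation induced
by $f$ on $A^I/\UU$. We say that $f$ is
\emph{$\lambda$-ultrainterpolable by $T$} if for all $I$ and $\UU$, and
all $S\subseteq(A^I/\UU)^n$ with $|S|\le\lambda$, some $t\in T$
satisfies $f_\UU|_S=t_\UU|_S$. A clone appearing in the role of $T$
stands for its $n$-ary part.

As in \cite{KS}, $\ULC_\mu(\clo{C})$ is the clone of operations that
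are $\lambda$-ultrainterpolable by $\clo{C}$ for all $\lambda<\mu$.
The clone $\clo{C}$ is \emph{$\mu$-ultraclosed} if it equals
$\ULC_\mu(\clo{C})$, and \emph{ultralocally closed} if it is
$\omega$-ultraclosed. We write $\ULC_\mu\langle-\rangle$ for the
closure operator that sends a set $F$ of operations to
$\ULC_\mu(\langle F\rangle)$, where $\langle F\rangle$ is the clone
generated by $F$. A closure operator is \emph{$\kappa$-algebraic} if
a set is closed whenever it contains the closures of all its subsets of
size $<\kappa$.

A \emph{hypergraph} is a set of vertices with a family of finite
nonempty subsets, its \emph{edges}. It is \emph{$\lambda$-colorable} if
there is a map from the vertices to $\lambda$ that is constant on no
edge. For $t\in T$ put
\[
E_t:=\{a\in A^n:f(a)=t(a)\},\qquad N_t:=A^n\setminus E_t.
\]
Let $H(f,T)$ be the hypergraph on $T$ whose edges are the sets
$\{t_1,\dots,t_k\}$ with $E_{t_1}\cup\dots\cup E_{t_k}=A^n$. Thus an
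edge is a finite set of operations from which $f$ can be pieced
together.

Let $\PP_\kappa(S):=\{x\subseteq S:|x|<\kappa\}$. An ultrafilter on
this set is \emph{fine} if it contains $\{x:v\in x\}$ for each
$v\in S$. An ultrafilter is \emph{$\delta$-complete} if it is closed
under intersections of fewer than $\delta$ sets. For uncountable
$\delta\le\kappa$, the cardinal $\kappa$ is \emph{$\delta$-strongly
compact} if every $\kappa$-complete filter extends to a
$\delta$-complete ultrafilter. We use the following characterizations,
due to Bagaria and Magidor \cite{BM1,BM2} and to Usuba
\cite[Theorem~1.2]{U}, respectively.

\begin{lm}\label{lm-sc}
For uncountable $\delta\le\kappa$, each of the following is equivalent
to the $\delta$-strong compactness of $\kappa$.
\begin{enumerate}
\item[{\rm(1)}] Every set $\PP_\kappa(S)$ carries a $\delta$-complete
fine ultrafilter.
\item[{\rm(2)}] Every regular $\theta\ge\kappa$ carries a
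$\delta$-complete ultrafilter that is uniform, that is, whose members
all have size $\theta$.
\end{enumerate}
\end{lm}

Let $\UU$ be an ultrafilter on $I$ and $\lambda$ an infinite regular
cardinal. A function $h\colon I\to\lambda$ is \emph{bounded modulo
$\UU$} if $\{x:h(x)<\xi\}\in\UU$ for some $\xi<\lambda$. If every such
$h$ is bounded modulo $\UU$, then $\UU$ is
\emph{$\lambda$-indecomposable}. For $\lambda=\omega$ this means that
$\UU$ is $\omega_1$-complete.

\section{Characterizing ultraclosure for all cardinals}

Let $\KK$ be a family of finite covers of $A^n$. A \emph{thread}
through $\KK$ is a choice $\tau$ of a set $\tau(\CC)\in\CC$ for each
$\CC\in\KK$, such that the chosen sets have the finite intersection
property.

\begin{thm}\label{thm-char}
Let $f$ be an $n$-ary operation and $T$ a set of $n$-ary operations on
$A$. For every nonzero cardinal $\lambda$ the following are equivalent.
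\begin{enumerate}
\item[{\rm(1)}] $f$ is $\lambda$-ultrainterpolable by $T$.
\item[{\rm(2)}] For any ultrafilters $p_m$ $(m<\lambda)$ on $A^n$ there
is $t\in T$ such that $E_t\in p_m$ for all $m$.
\item[{\rm(3)}] $H(f,T)$ is not $\lambda$-colorable.
\item[{\rm(4)}] There is a family $\KK$ of finite covers of $A^n$ such
that, for any threads $\tau_m$ $(m<\lambda)$ through $\KK$, there are
$\CC\in\KK$ and $t\in T$ with $f=t$ on
$\bigcup_{m<\lambda}\tau_m(\CC)$.
\end{enumerate}
Moreover, for infinite $\kappa$, one can choose $|\KK|<\kappa$ in
{\rm(4)} if and only if $f$ is $\lambda$-ultrainterpolable by a subset
of $T$ of size $<\kappa$.
\end{thm}

A finite family $\KK$ in (4) can be replaced by one finite cover,
consisting of the intersections $\bigcap_{\CC\in\KK}\tau(\CC)$ along
threads $\tau$. Then (4) becomes the condition of
\cite[Theorem~3.1]{KS}. The index set in the next proof is the one used
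there. For finite $\lambda$, interpolation at ultrafilters also appears
in the work of Abbadini and P\v{r}enosil \cite{AP}.

\begin{proof}
A point of $(A^I/\UU)^n$ is represented by a map $a\colon I\to A^n$.
The operations $f_\UU$ and $t_\UU$ agree at this point exactly when
$E_t$ belongs to the ultrafilter $a(\UU):=\{Y:a^{-1}(Y)\in\UU\}$.
Hence (2) implies (1). Conversely, given the $p_m$, let
$I:=(A^n)^\lambda$, with projections $a_m$. The sets $a_m^{-1}(Y)$,
where $m<\lambda$ and $Y\in p_m$, have the finite intersection
property. An ultrafilter $\UU$ containing them satisfies
$a_m(\UU)=p_m$ for all $m$. Hence (1) implies (2).

A set $T'\subseteq T$ contains no edge if and only if
$\{N_t:t\in T'\}$ has the finite intersection property, that is, lies
in an ultrafilter. So $H(f,T)$ is $\lambda$-colorable if and only if
there are ultrafilters $p_m$ $(m<\lambda)$ such that each $N_t$ belongs
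to one of them. This is the negation of (2).

It remains to prove the last statement, which for large $\kappa$ gives
(1)$\Leftrightarrow$(4). Suppose that (2) holds for $T'\subseteq T$,
and let $\KK:=\{\{E_t,N_t\}:t\in T'\}$. Given threads $\tau_m$, extend
each to an ultrafilter $p_m$ and take $t\in T'$ as in (2). Every
$\tau_m$ selects $E_t$ from $\{E_t,N_t\}$, so (4) holds with
$|\KK|\le|T'|$.

Conversely, let $\KK$ satisfy (4), with $|\KK|<\kappa$. Whenever
$\mathcal{B}\subseteq\CC\in\KK$ and some member of $T$ agrees with $f$
on $\bigcup\mathcal{B}$, choose one such member. The chosen operations
form a set $T'$ of size $<\kappa$. An ultrafilter contains a member of
every finite cover, so it contains a thread. Therefore (4) yields (2)
for $T'$.
\end{proof}

\begin{cor}\label{cor-char}
For every clone $\clo{C}$ and every cardinal $\mu>0$, an operation $f$
belongs to $\ULC_\mu(\clo{C})$ if and only if $H(f,\clo{C})$ cannot be
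colored with fewer than $\mu$ colors.
\end{cor}

For an infinite cardinal $\kappa>\lambda>0$, we call $\kappa$ a
\emph{$\lambda$-bound} if, whenever an operation is
$\lambda$-ultrainterpolable by a clone, condition (4) holds with
$|\KK|<\kappa$. By Theorem~\ref{thm-char}, this means that fewer than
$\kappa$ members of the clone always suffice for the interpolation.

A \emph{$\lambda$-net} on $I=\PP_\kappa(S)$ is a family of pairs
$(\UU_m,g_m)$ $(m<\lambda)$, repetitions allowed, where $\UU_m$ is a
fine ultrafilter on $I$ and $g_m\colon I\to\lambda$, such that every
function $g\colon I\to\lambda$ agrees with some $g_m$ on a set in
$\UU_m$.

\begin{thm}\label{thm-bound}
Let $\kappa>\lambda>0$ be cardinals, with $\kappa$ infinite. The
following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $\kappa$ is a $\lambda$-bound.
\item[{\rm(ii)}] A hypergraph is $\lambda$-colorable provided that all
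its induced subhypergraphs of size $<\kappa$ are.
\item[{\rm(iii)}] Every set $\PP_\kappa(S)$ carries a $\lambda$-net.
\end{enumerate}
If $\kappa$ is regular and uncountable, they are also equivalent to:
\begin{enumerate}
\item[{\rm(iv)}] $\ULC_{\lambda^+}\langle-\rangle$ is
$\kappa$-algebraic for every base set $A$.
\end{enumerate}
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(ii). Let $S$ be the vertex set, and choose a
coloring $c_x\colon x\to\lambda$ for each $x\in\PP_\kappa(S)$. For
$v\in S$ put $g^v(x):=c_x(v)$ if $v\in x$, and $g^v(x):=0$ otherwise.
Give $v$ a color $m$ such that $g^v=g_m$ on a set in $\UU_m$. If all
vertices of an edge $e$ received color $m$, then by fineness there
would be $x\supseteq e$ with $c_x(v)=g_m(x)$ for all $v\in e$. This
contradicts the choice of $c_x$.

(ii)$\Rightarrow$(i) follows from Theorem~\ref{thm-char}, since
$H(f,\clo{C})$ induces $H(f,T)$ on each subset $T$.

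(i)$\Rightarrow$(iii). Let $I:=\PP_\kappa(S)$ and $X:=I\times\lambda$,
and let $A$ be the disjoint union of $X$ and $\{0,1,2\}$. Let
$f\colon A\to A$ have value $1$ on $X$ and $0$ elsewhere. For
$g\colon I\to\lambda$ and $s\subseteq S$ with $|s|\le\lambda$, put
\[
N_{g,s}:=\{(x,g(x)):s\subseteq x\in I\},
\]
and let $t_{g,s}\colon A\to A$ have value $2$ on $N_{g,s}$ and agree
with $f$ elsewhere. The clone $\clo{C}$ generated by the $t_{g,s}$ has
only two further unary members, the identity and the constant $0$.
Both differ from $f$ at every point of $X$.

Consider a set $T$ of fewer than $\kappa$ unary members of $\clo{C}$.
Choose one index $(g,s)$ for each generator in $T$, and let $x$ be the
union of these sets $s$. Then $|x|\le|T|\cdot\lambda<\kappa$, and no
member of $T$ agrees with $f$ on all of $\{x\}\times\lambda$. Taking
principal ultrafilters in Theorem~\ref{thm-char}(2), we see that $f$ is
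not $\lambda$-ultrainterpolable by $T$. By (i), it is not
$\lambda$-ultrainterpolable by $\clo{C}$.

Hence there are ultrafilters $p_m$ $(m<\lambda)$ on $A$ such that each
$N_{g,s}$ belongs to one of them. Discard those that contain no
$N_{g,s}$. Each remaining $p_m$ contains the graph of a function
$g_m\colon I\to\lambda$, and projects to an ultrafilter $\UU_m$ on $I$.
For each $\UU_m$ that is not fine, choose $v_m\in S$ with
$\{x:v_m\in x\}\notin\UU_m$, and let $s$ be the set of these $v_m$.
Now let $g\colon I\to\lambda$ be arbitrary, and take $m$ with
$N_{g,s}\in p_m$. Then $\{x:s\subseteq x\}\in\UU_m$, so $\UU_m$ is
fine. The graphs of $g$ and $g_m$ both lie in $p_m$, so $g=g_m$ on a
set in $\UU_m$. Thus the pairs with $\UU_m$ fine form a $\lambda$-net.

(i)$\Leftrightarrow$(iv). Each member of $\langle F\rangle$ is
generated by a finite subset of $F$. So (i) implies that the closure of
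$F$ is the union of the closures of its subsets of size $<\kappa$,
which gives (iv). Conversely, given $\clo{C}$, let $Y$ be the union of
the clones $\ULC_{\lambda^+}(\langle F\rangle)$ with
$F\subseteq\clo{C}$ and $|F|<\kappa$. By regularity, each subset of $Y$
of size $<\kappa$ lies in one of these clones. By (iv), $Y$ is closed,
so $Y=\ULC_{\lambda^+}(\clo{C})$. Since $|\langle F\rangle|<\kappa$ for
these $F$, (i) follows.
\end{proof}

A single fine ultrafilter $\UU$ on $I$ with $|\lambda^I/\UU|\le\lambda$
gives a $\lambda$-net: let the $g_m$ represent the elements of
$\lambda^I/\UU$. This applies to any fine ultrafilter when $\lambda$ is
finite, and to any $\lambda^+$-complete one in general. We obtain the
following, whose first case is \cite[Theorem~3.1]{KS}.

\begin{cor}\label{cor-bound}
If $\lambda>0$ is finite, then $\omega$ is a $\lambda$-bound. If
$\lambda$ is infinite, then every $\lambda^+$-strongly compact cardinal
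is a $\lambda$-bound.
\end{cor}

\begin{cor}\label{cor-L}
If $V=L$, then no infinite $\lambda$ has a $\lambda$-bound.
\end{cor}

\begin{proof}
Rinot \cite{R} proved that if $\nu$ is uncountable, $2^\nu=\nu^+$ and
$\square_\nu$ holds, then each infinite $\chi\le\nu$ is the chromatic
number of a graph of size $\nu^+$ whose smaller subgraphs are all
$\omega$-colorable. In $L$ this applies to every uncountable $\nu$.
Taking $\nu=\kappa$ and $\chi=\lambda^+$ refutes
Theorem~\ref{thm-bound}(ii).
\end{proof}

\section{Bounds versus strongly compact cardinals}

We now examine the converse of Corollary~\ref{cor-bound}. We state the
results first.

\begin{thm}\label{thm-omega}
Assume that no cardinal $\le2^\omega$ is weakly inaccessible; for
example, assume the Continuum Hypothesis. Then $\kappa$ is an
$\omega$-bound if and only if $\kappa$ is $\omega_1$-strongly compact.
\end{thm}

By \cite[Theorem~6.2]{KS}, $\ULC_\omega\langle-\rangle$ is
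$\omega_1$-algebraic on every base set. Under the hypothesis of
Theorem~\ref{thm-omega}, the next operator
$\ULC_{\omega_1}\langle-\rangle$ is $\kappa$-algebraic for some
$\kappa$ independent of the base set if and only if an
$\omega_1$-strongly compact cardinal exists. This follows from
Theorem~\ref{thm-bound}(iv), since $\kappa$ may be enlarged to a
regular cardinal.

\begin{thm}\label{thm-gch}
Assume GCH, and let $\lambda$ be an infinite regular cardinal. Then
$\kappa>\lambda$ is a $\lambda$-bound if and only if every set
$\PP_\kappa(S)$ carries a $\lambda$-indecomposable fine ultrafilter.
\end{thm}

The third theorem shows that the hypothesis of Theorem~\ref{thm-omega}
cannot be deleted, and that ``$\lambda$-indecomposable'' cannot be
strengthened to ``$\lambda^+$-complete'' in Theorem~\ref{thm-gch}.

\begin{thm}\label{thm-indep}
If ZFC is consistent with the existence of a supercompact cardinal,
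then it is consistent with each of the following statements.
\begin{enumerate}
\item[{\rm(1)}] GCH holds, and for some uncountable regular $\rho$
there is a $\rho$-bound that is not $\rho^+$-strongly compact.
\item[{\rm(2)}] There is an $\omega$-bound that is not
$\omega_1$-strongly compact.
\end{enumerate}
\end{thm}

We begin with two lemmas.

\begin{lm}\label{lm-diag}
Let $\lambda$ be infinite and regular, and let $h$ and $g_m$
$(m<\lambda)$ be functions $I\to\lambda$. There is
$g\colon I\to\lambda$ that differs from every $g_m$ modulo every
ultrafilter for which $h$ is unbounded.
\end{lm}

\begin{proof}
Choose $g(x)\in\lambda\setminus\{g_m(x):m<h(x)\}$. Then $g(x)=g_m(x)$
implies $h(x)\le m$.
\end{proof}

For infinite $\lambda$, fix injections $e_\beta\colon\beta\to\lambda$
$(\beta<\lambda^+)$. Given $b\colon I\to\lambda^+$, define functions
$k_\alpha\colon I\to\lambda$ $(\alpha<\lambda^+)$ by
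\begin{equation}\label{eq-k}
k_\alpha(x):=e_{b(x)}(\alpha)\ \text{ if }\alpha<b(x),\qquad
k_\alpha(x):=0\ \text{ otherwise.}
\end{equation}
If $b$ is unbounded modulo $\UU$, then the $k_\alpha$ are pairwise
different modulo $\UU$.

The next lemma is known, and its first step is the theorem of Kunen and
Prikry \cite{KP}. We include the short proof.

\begin{lm}\label{lm-small}
Assume GCH. If $\lambda$ is infinite and regular and $\UU$ is a
$\lambda$-indecomposable ultrafilter on $I$, then
$|\lambda^I/\UU|=\lambda$.
\end{lm}

\begin{proof}
Suppose that $b\colon I\to\lambda^+$ is unbounded modulo $\UU$. Each
$k_\alpha$ in \eqref{eq-k} is bounded modulo $\UU$. So there are
$\xi<\lambda$ and distinct $\alpha_\eta$ $(\eta<\lambda)$ such that
\[
X_\eta:=\{x:\alpha_\eta<b(x),\ k_{\alpha_\eta}(x)<\xi\}\in\UU.
\]
As $e_{b(x)}$ is injective, each $x$ lies in at most $|\xi|$ of these
sets. Hence $x\mapsto\sup\{\eta:x\in X_\eta\}$ maps $I$ into $\lambda$
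and is unbounded modulo $\UU$, a contradiction. Thus $\UU$ is
$\lambda^+$-indecomposable and, by the same argument,
$\lambda^{++}$-indecomposable.

Any $\lambda^+$ functions $I\to\lambda$ combine to a function $q$ from
$I$ to a set of size $\lambda^{\lambda^+}=\lambda^{++}$. Applying
indecomposability three times, we find $Y\in\UU$ with
$|q(Y)|<\lambda$. The given functions factor through $q$, so they have
at most $\lambda^{<\lambda}=\lambda$ restrictions to $Y$. Two of them
therefore agree on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-omega}]
One direction is Corollary~\ref{cor-bound}. For the other, by
Theorem~\ref{thm-bound} and Lemma~\ref{lm-sc}, it suffices to show that
in any $\omega$-net $(\UU_m,g_m)$ on $I=\PP_\kappa(S)$ some $\UU_m$ is
$\omega_1$-complete. Suppose not. Choose $h_m\colon I\to\omega$
unbounded modulo $\UU_m$, and let
$q:=(h_m)_{m<\omega}\colon I\to\omega^\omega$. Call
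$Z\subseteq\omega^\omega$ \emph{null} if $q^{-1}(Z)$ belongs to no
$\UU_m$, and let $\mathcal{J}$ be the $\sigma$-ideal generated by the
null sets.

Singletons are null by the choice of the $h_m$. The ideal $\mathcal{J}$
is proper. Indeed, if null sets $Z_i$ $(i<\omega)$ covered
$\omega^\omega$, then $h(x):=\min\{i:q(x)\in Z_i\}$ would be unbounded
modulo every $\UU_m$, and Lemma~\ref{lm-diag} would contradict the
definition of a net. Finally, any family of pairwise disjoint sets
outside $\mathcal{J}$ is countable, since each of them has its preimage
in some $\UU_m$, and no $m$ serves for two of them.

By Ulam's theorem (see \cite[Chapter~10]{J}), if a set $B$ carries a
$\sigma$-ideal with these three properties, then some cardinal $\le|B|$
is weakly inaccessible. This contradicts our hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gch}]
By Lemma~\ref{lm-small}, a $\lambda$-indecomposable fine ultrafilter
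gives a $\lambda$-net. Conversely, let $(\UU_m,g_m)$ be a $\lambda$-net
on $I$, and suppose that for each $m$ there is $h_m\colon I\to\lambda$
unbounded modulo $\UU_m$. Since $\lambda^\lambda=\lambda^+$, all the
$h_m$ factor through one function $b\colon I\to\lambda^+$. Let $L$ be
the set of those $m$ for which $b$ is bounded modulo $\UU_m$. There is
a common bound $\gamma<\lambda^+$, so $Y:=\{x:b(x)<\gamma\}$ belongs to
$\UU_m$ exactly when $m\in L$.

On $Y$, every $h_m$ factors through $h:=e_\gamma\circ b$. Since
$\lambda$ is regular, $h$ is unbounded modulo $\UU_m$ for each
$m\in L$. Lemma~\ref{lm-diag} gives $g'\colon Y\to\lambda$ that differs
from $g_m$ modulo $\UU_m$ for all $m\in L$. For $m\notin L$, at most
one of the $\lambda^+$ functions \eqref{eq-k} agrees with $g_m$ modulo
$\UU_m$. So some $k_\alpha$ differs from $g_m$ modulo $\UU_m$ for all
$m\notin L$. The function that equals $g'$ on $Y$ and $k_\alpha$ off
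$Y$ contradicts the definition of a net.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-indep}]
Bagaria and Magidor \cite{BM1} showed that Radin forcing can turn a
supercompact cardinal into a singular cardinal that is the least
$\omega_1$-strongly compact one; see also \cite[Theorem~4.2]{YY}. One
may start from a model of GCH \cite{M}. Radin forcing preserves GCH,
since it preserves cardinals and the new subsets of an infinite
cardinal $\alpha$ are added by an $\alpha^+$-c.c.\ factor of size at
most $\alpha^+$; see \cite[Section~5]{G}. So we work in a model $V$ of
GCH in which the least $\omega_1$-strongly compact cardinal $\kappa$ is
singular. Put $\nu:=\cf\kappa$.

First, $\kappa$ is not $\nu^+$-strongly compact. Otherwise, write
$\kappa=\sup_{i<\nu}\kappa_i$ with $\omega<\kappa_i<\kappa$. A
$\nu^+$-complete fine ultrafilter on $\PP_\kappa(\theta)$ contains some
$\PP_{\kappa_i}(\theta)$, and one $i$ occurs for arbitrarily large
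$\theta$. Projecting along the maps $x\mapsto x\cap\theta'$ shows that
$\kappa_i$ is $\omega_1$-strongly compact, contrary to minimality.

Next, $\nu^+<\kappa$, so Lemma~\ref{lm-sc} gives a regular $\rho$ with
$\nu^+\le\rho<\kappa$ that carries no $\omega_1$-complete uniform
ultrafilter. Every $\omega_1$-complete ultrafilter is then
$\rho$-indecomposable, because its image under an unbounded function to
$\rho$ would be uniform. By Theorem~\ref{thm-gch}, $\kappa$ is a
$\rho$-bound. It is not $\rho^+$-strongly compact, and (1) is proved.

For (2), let $G$ be generic for $P:=\Fn(\rho,2)$, the forcing with
finite partial functions that adds $\rho$ Cohen reals. It preserves
cardinals and cofinalities, and $2^\omega\ge\rho$ in $V[G]$.

\begin{clm}
In $V[G]$, $\kappa$ is an $\omega$-bound.
\end{clm}

We use the usual method of obtaining a saturated ideal by lifting an
elementary embedding. Fix a cardinal $\theta$. In $V$, let $\UU$ be an
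$\omega_1$-complete fine ultrafilter on $I:=\PP_\kappa(\theta)^V$, and
let $j\colon V\to M$ be its ultrapower embedding. By
Lemma~\ref{lm-small}, $|j(\rho)|=\rho$. We have
\[
j(P)=\Fn(j(\rho),2)\cong P\times Q,\qquad
Q:=\Fn(j(\rho)\setminus j[\rho],2).
\]
If $H$ is $Q$-generic over $V[G]$, then $j[G]\cup H$ generates a filter
$G'$ that is $j(P)$-generic over $V$, hence over $M$. So $j$ extends to
an elementary embedding $j'\colon V[G]\to M[G']$. In $V[G]$, let
$\mathbb{B}$ be the Boolean completion of $Q$, and for $X\subseteq I$
let $\epsilon(X)\in\mathbb{B}$ be the Boolean value of the statement
$[\mathrm{id}]_\UU\in j'(X)$. Then $\epsilon$ is a Boolean
homomorphism. It preserves countable joins because
$j'(\omega)=\omega$, and it sends each set $\{x\in I:\alpha\in x\}$
$(\alpha<\theta)$ to $1$.

A product of at most $2^\omega$ two-point spaces is separable. Hence in
$V[G]$ there are ultrafilters $D_m$ $(m<\omega)$ of $\mathbb{B}$ that
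cover $\mathbb{B}\setminus\{0\}$. Each $\epsilon^{-1}(D_m)$ generates a
fine ultrafilter $\UU_m$ on $\PP_\kappa(\theta)^{V[G]}\supseteq I$. For
any $g\colon I\to\omega$ there is $i$ with $\epsilon(g^{-1}(i))\ne0$,
so $g$ is constant on a set in some $\UU_m$. Pairing each $\UU_m$ with
each constant function gives an $\omega$-net. This proves the claim.

\begin{clm}
In $V[G]$, $\kappa$ is not $\omega_1$-strongly compact.
\end{clm}

This is the argument of L\'evy and Solovay \cite{LS}. By
Lemma~\ref{lm-sc}, some regular $\theta\ge\kappa$ carries no
$\nu^+$-complete uniform ultrafilter in $V$. Suppose that $W\in V[G]$
is an $\omega_1$-complete uniform ultrafilter on $\theta$, with name
$\dot W$. Its degree of completeness is a measurable cardinal of
$V[G]$, so it exceeds $2^{2^\omega}\ge2^\rho$.

In $V$, choose for each $p\in P$, when possible, a set
$X_p\subseteq\theta$ such that $p$ does not decide whether
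$X_p\in\dot W$. These sets cut $\theta$ into at most $2^\rho$ pieces,
so one piece $Z$ lies in $W$. Some $p\in G$ forces that $\dot W$ is an
ultrafilter containing $Z$. This $p$ decides the membership of every
chosen set, so no $X_p$ was chosen for it. Thus $p$ decides
$X\in\dot W$ for all $X\subseteq\theta$ in $V$. It follows that
$W\cap V$ belongs to $V$, where it is a $\nu^+$-complete uniform
ultrafilter on $\theta$. This contradiction, with Lemma~\ref{lm-sc},
proves the claim and the theorem.
\end{proof}

\section{Varieties without near unanimity terms}

A $d$-ary term $h$, where $d\ge3$, is a \emph{near unanimity term} if
$h(x,\dots,x,y,x,\dots,x)\approx x$ for every position of $y$.
Vaggione's theorem (\cite{V}, \cite[Theorem~4.1]{KS}) states that a
clone with a $d$-ary near unanimity operation is $d$-ultraclosed. We
show that no weaker condition on a variety will do. For partial
operations with finite domain, the analogous converse is due to Baker
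and Pixley \cite{BP}. By a \emph{clone over} a variety $\mathcal{V}$ we
mean a clone that contains the clone of some algebra in $\mathcal{V}$.

\begin{thm}\label{thm-nu}
Let $\mathcal{V}$ be a variety.
\begin{enumerate}
\item[{\rm(1)}] For $3\le d<\omega$, every clone over $\mathcal{V}$ is
$d$-ultraclosed if and only if $\mathcal{V}$ has a $d$-ary near
unanimity term.
\item[{\rm(2)}] If $\mathcal{V}$ has no near unanimity term, then for
every cardinal $\mu>0$ some clone over $\mathcal{V}$ is not
$\mu$-ultraclosed.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mu\ge3$, and suppose that every clone over $\mathcal{V}$ is
$\mu$-ultraclosed. By Vaggione's theorem, it suffices to find a near
unanimity term, of arity $\mu$ if $\mu$ is finite. We may assume that
$\mathcal{V}$ is nontrivial.

Let $|X|=\mu$, and let $\mathbf{A}\in\mathcal{V}$ be free on $X$ and
three more generators $x,y,z$. Let $\pi$ be the endomorphism that fixes
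$X$ pointwise and sends $x,y,z$ to $z$. Put $f(a):=x$ if $\pi(a)\in X$,
and $f(a):=z$ otherwise. For $v\in X$, let $t_v$ have value $y$ on
$\pi^{-1}(v)$ and agree with $f$ elsewhere. Let $\clo{C}$ be generated
by the $t_v$ and the clone of $\mathbf{A}$. The sets $\pi^{-1}(v)$ are
disjoint, so any two of the $t_v$ form an edge of $H(f,\clo{C})$. By
Corollary~\ref{cor-char}, $f\in\ULC_\mu(\clo{C})=\clo{C}$.

We claim that for each unary $u\in\clo{C}$ there are a term $p$ of
$\mathcal{V}$ and distinct $v_1,\dots,v_k\in X$ such that
\begin{equation}\label{eq-form}
u(a)=p\bigl(a,z,t_{v_1}(a),\dots,t_{v_k}(a)\bigr)
\quad\text{for all }a\in X.
\end{equation}
The identity map has this form, and the operations of $\mathbf{A}$
preserve it. It remains to consider $t_v\circ u$ for $u$ as in
\eqref{eq-form}. For $a\in X$ we have
$\pi(u(a))=p(a,z,\dots,z)=:q(a,z)$. If $\mathcal{V}$ satisfies
$q(w,w')\approx w$, then $t_v\circ u=t_v$ on $X$. Otherwise freeness
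and nontriviality give $q(a,z)\notin X$ for every $a\in X$, so
$t_v\circ u$ has the constant value $z$ on $X$. The claim follows.

Apply it to $f$. Adding fictitious variables, we may assume that
$k\ge3$, and that $k=\mu$ if $\mu$ is finite. Taking $a=v_i$ gives
$x=p(v_i,z,x,\dots,y,\dots,x)$, with $y$ in the $i$-th of the last $k$
places. As $v_i,x,y,z$ are distinct free generators, this is an
identity of $\mathcal{V}$. So
$h(w_1,\dots,w_k):=p(w_1,w_1,w_1,w_2,\dots,w_k)$ is a near unanimity
term.
\end{proof}

\section{Arbitrary modules}

Let $M$ be a unital left $R$-module. Its clone depends only on the
image of $R$ in the ring $\End(M)$ of additive maps $M\to M$. When $M$
is faithful we identify $R$ with this image, and write $\Rf$ for the
ideal of those $r\in R$ for which $rM$ is finite. By
\cite[Corollary~2.5]{KS}, for $\mu\ge4$ the clone obtained by applying
$\ULC_\mu$ to the clone of $M$ is again the clone of a module on the
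same abelian group. To describe it, we need only find the maps
$f\in\End(M)$ that are $\lambda$-ultrainterpolable by $R$ for
$\lambda<\mu$.

Let $\hat M$ be the profinite completion of the abelian group $M$. A
point $x\in\hat M$ is a compatible choice of a coset $x_H$ of each
subgroup $H$ of finite index. If $g$ is an additive map on $M$ with
finite image, let $\hat g(x)$ be the value of $g$ on $x_{\ker g}$. This
value is additive in $g$.

\begin{thm}\label{thm-module}
Let $M$ be a faithful $R$-module and $\lambda>0$ a cardinal. If
$f\in\End(M)$ is $\lambda$-ultrainterpolable by $R$, then $f=r+g$,
where $r\in R$ and $g$ has finite image. Any such sum $r+g$ is
$\lambda$-ultrainterpolable by $R$ if and only if
\begin{enumerate}
\item[$(*)_\lambda$] for every $S\subseteq\hat M$ with $|S|\le\lambda$
there is $s\in\Rf$ such that $\hat s|_S=\hat g|_S$.
\end{enumerate}
\end{thm}

The proof uses Neumann's Lemma \cite{N}, as does the proof for simple
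modules in \cite{KS}: a group is not a finite union of cosets of
subgroups of infinite index. The reduction to maps with finite image
parallels Larson's reduction of algebraic reflexivity to operators of
finite rank \cite{Lar}.

\begin{proof}
Each ultrafilter $p$ on $M$ converges to a unique $x\in\hat M$, in the
sense that it contains all the cosets $x_H$. For an additive map $h$
with finite image we then have
\begin{equation}\label{eq-conv}
\hat h(x)=0\quad\Longleftrightarrow\quad\ker h\in p.
\end{equation}
So by Theorem~\ref{thm-char}(2), $(*)_\lambda$ implies that $g$ is
$\lambda$-ultrainterpolable by $\Rf$, and that $r+g$ is
$\lambda$-ultrainterpolable by $R$.

No coset of a subgroup of finite index is covered by finitely many
subgroups of infinite index, since finitely many translates of these
would cover $M$. Hence each $x\in\hat M$ is the limit of an ultrafilter
$p_x$ that contains no subgroup of infinite index. Let $f$ be
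$\lambda$-ultrainterpolable by $R$. Some $r\in R$ has
$\ker(f-r)\in p_0$, and then $f-r$ has finite image.

Now let $f=r+g$ be any decomposition of this kind, and let
$0<|S|\le\lambda$. Choose $t\in R$ with $\ker(f-t)\in p_x$ for all
$x\in S$, and put $s:=t-r$. Then $g-s=f-t$ has finite image, so
$s\in\Rf$. By \eqref{eq-conv}, $\hat s|_S=\hat g|_S$.
\end{proof}

Our counterexamples adapt the familiar fact that matrices of trace zero
can take prescribed values on any proper subspace.

\begin{thm}\label{thm-two}
For every infinite cardinal $\mu$ there is a module of composition
length two whose clone is not $\mu$-ultraclosed. For $\mu=\omega$ the
module can be chosen countable.
\end{thm}

\begin{proof}
Let $K$ be a field of characteristic $2$ with $|K|>2^\lambda$ for all
$\lambda<\mu$. Identify $a\in K$ with multiplication by $a$. An
$\mathbb{F}_2$-linear map $\alpha\colon K\to K$ of finite rank has a
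trace in $\mathbb{F}_2$. Let $W$ consist of those $\alpha$ with
$\tr(\alpha a)=0$ for all $a\in K$. Since
$\tr(b\alpha a)=\tr(\alpha ab)$, the group $W$ is closed under
multiplication by $K$ on both sides. So the maps
\[
(u,v)\mapsto(au+\alpha(v),\,av)\qquad(a\in K,\ \alpha\in W)
\]
form a ring $R$ acting on $M:=K\oplus K$. The submodule $K\oplus0$ and
its quotient are simple.

Regard $K^*:=\Hom(K,\mathbb{F}_2)$ as a $K$-space via
$(c\phi)(a):=\phi(ac)$. Fix $0\ne\phi_0\in K^*$ and put
$g(u,v):=(\phi_0(v),0)$. Viewed as a map $K\to K$, $\phi_0$ satisfies
$\tr(\phi_0a)=\phi_0(a)$. Hence $\phi_0\notin W$ and $g\notin R$.

We verify $(*)_\lambda$ for $\lambda<\mu$. Let $S\subseteq\hat M$ with
$|S|\le\lambda$, and let $\pi\colon M\to K$ be the second projection.
The subgroup
\[
\Phi:=\{\phi\in K^*:\hat{\phi\pi}\text{ vanishes on }S\}
\]
has index at most $2^\lambda$. The quotient of $K^*$ by the $K$-span of
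$\Phi$ is a $K$-space with fewer than $|K|$ elements, so it is zero.
Write $\phi_0=\sum_{i=1}^kc_i\phi_i$ with $c_i\in K$ and
$\phi_i\in\Phi$, and put
\[
\alpha(v):=\phi_0(v)-\sum_{i=1}^k\phi_i(v)c_i.
\]
Then $\tr(\alpha a)=\phi_0(a)-\sum_i\phi_i(ac_i)=0$ for all $a$, so
$\alpha\in W$. The map $s(u,v):=(\alpha(v),0)$ lies in $\Rf$, and
$\hat s|_S=\hat g|_S$.
\end{proof}

Recall that a ring is \emph{semiprime} if it has no nonzero nilpotent
one-sided ideal.

\begin{thm}\label{thm-pos}
Let $M$ be a faithful $R$-module.
\begin{enumerate}
\item[{\rm(1)}] If $R$ is semiprime, left noetherian, or right
noetherian, then the clone of $M$ is ultralocally closed.
\item[{\rm(2)}] If $M$ is semisimple, then its clone is
$4$-ultraclosed.
\end{enumerate}
\end{thm}

\begin{proof}
We first prove a statement that serves for both parts.

\begin{clm}\label{clm-semiprime}
Let $R$ be semiprime. If $g\in\End(M)$ has finite image, satisfies
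$(*)_1$, and agrees with a member of $R$ on each finite subset of $M$,
then $g\in R$.
\end{clm}

By \eqref{eq-conv} and Theorem~\ref{thm-char}, $H(g,\Rf)$ has an edge
$\{s_1,\dots,s_k\}$. The subgroup $B:=\bigcap\ker s_i$ has finite
index, and $gB=0$. Let $L$ be the left ideal $\{r\in R:rB=0\}$. Only
finitely many subgroups contain $B$, so we may choose an idempotent
$e\in L$ with minimal kernel.

Suppose that $0\ne a\in L(1-e)$; note that $L(1-e)\subseteq L$. Each
element of $Ra$ has finite image, hence an idempotent power. If all
these powers were $0$, every element of $aR$ would be nilpotent. The
restrictions of these elements to the finite group $aM$ would form a
finite nil ring, which is nilpotent. Then $(aR)^\ell a=0$ for some
$\ell$, contrary to semiprimeness. So $L(1-e)$ contains an idempotent
$u\ne0$. Since $ue=0$, the element $e':=e+u-eu\in L$ satisfies $ee'=e$
and $ue'=u$, and therefore is idempotent. Its kernel lies in
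$\ker e\cap\ker u$, which is smaller than $\ker e$ because
$u(1-e)=u\ne0$. This contradicts the choice of $e$.

Thus $L(1-e)=0$, so $(1-e)M\subseteq B$ and $g=ge$. If $r\in R$ agrees
with $g$ on the finite set $eM$, then $g=re\in R$. The claim is proved.

For (1), by Theorem~\ref{thm-module}, we must show that a map $g$ with
finite image lies in $R$ if it satisfies $(*)_\lambda$ for all finite
$\lambda$. The semiprime case follows from Claim~\ref{clm-semiprime}.

If $R$ is left noetherian, then $\Rf=\sum_{i=1}^kRs_i$ for some $s_i$.
All members of $\Rf$, and $g$, vanish on the subgroup
$\ker g\cap\bigcap\ker s_i$ of finite index. A member of $\Rf$ that
agrees with $g$ on a set of coset representatives equals $g$.

If $R$ is right noetherian, then $\Rf=\sum_{i=1}^ks_iR$. The images of
$g$ and of all members of $\Rf$ lie in one finite group, which we embed
in $(\mathbb{Q}/\mathbb{Z})^\ell$. These maps then belong to $D^\ell$,
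where $D$ is the group of homomorphisms $M\to\mathbb{Q}/\mathbb{Z}$
with finite image. By Pontryagin duality, every character of $D^\ell$
has the form $(h_i)_{i<\ell}\mapsto\sum_i\hat{h_i}(x_i)$ with
$x_i\in\hat M$. By $(*)_\ell$, every character that vanishes on $\Rf$
vanishes on $g$. Hence $g\in\Rf$.

For (2), $R$ has zero Jacobson radical, so it is semiprime. Let
$f\in\End(M)$ be $3$-ultrainterpolable by $R$. Interpolating at $v$ and
$d(v)$ shows that $f$ commutes with every $R$-endomorphism $d$ of $M$.
The Density Theorem for semisimple modules
\cite[Chapter~XVII, \S3]{Lang} states that such a map agrees with a
member of $R$ on each finite set. Now Theorem~\ref{thm-module} and
Claim~\ref{clm-semiprime} give $f\in R$.
\end{proof}

Quotients of noetherian rings are noetherian, so faithfulness matters
only in the semiprime case. For commutative rings there is an exact
criterion.

\begin{thm}\label{thm-comm}
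The following are equivalent for a commutative ring $R$.
\begin{enumerate}
\item[{\rm(i)}] The clone of every $R$-module is ultralocally closed.
\item[{\rm(ii)}] $J/\mm J$ is finite for every ideal $J$ and every
maximal ideal $\mm$ of finite index.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i). Condition (ii) passes to quotient rings, so we
may consider a faithful module $M$. Let $g$ have finite image and
satisfy $(*)_\lambda$ for all finite $\lambda$. Then $g$ is $R$-linear.
Put $N:=\Rf+Rg$. For $h\in N$, the module $Rh$ embeds in
$\Hom(M/\ker h,hM)$, so it is finite. Hence $N$ is the direct sum of
its $\mm$-primary components, where $\mm$ ranges over the maximal
ideals of finite index, and every submodule decomposes accordingly.

Let $N'$ be a sum of finitely many components with $g\in N'$. The socle
of $N'\cap\Rf$ is a finite sum of ideals, each annihilated by a maximal
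ideal of finite index. By (ii) it is finite. Since $N/\Rf$ is finite,
the socle of $N'$ is finite too. Choose a finite $S\subseteq M$ on
which no nonzero member of this socle vanishes identically. The
submodule $N_S:=\{h\in N:h|_S=0\}$ meets $N'$ trivially, because every
nonzero submodule of $N$ has a simple submodule. Take $s\in\Rf$ with
$g-s\in N_S$, and let $s'\in\Rf$ be the projection of $s$ to $N'$. Then
$g-s'\in N_S\cap N'=0$, so $g\in R$.

(i)$\Rightarrow$(ii). Suppose that $F:=R/\mm$ is finite and $J/\mm J$
is infinite. Then $J\subseteq\mm$, since otherwise $J/\mm J\cong F$.
Let $P:=R^{(\omega)}$ and $B:=F^{(\omega)}$, let $\pi\colon P\to B$ be
reduction modulo $\mm$, and let $b_i$ $(i<\omega)$ be the standard
basis of $B$. Let $W$ be the space of $F$-linear maps $B\to B$ whose
matrices have finitely many nonzero entries and trace zero. As $W$ has
countable dimension, there is an $R$-linear surjection $J\to W$,
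$r\mapsto\alpha_r$. Define an $R$-linear map
$\psi\colon JP=J^{(\omega)}\to B$ by
$\psi((r_i)_i):=\sum_i\alpha_{r_i}(b_i)$, and put
\[
M:=(P\oplus B)/\{(y,-\psi(y)):y\in JP\}.
\]
The natural map $\iota\colon B\to M$ is injective, and
$(x,b)\mapsto\pi(x)$ induces a surjection $\bar\pi\colon M\to B$. For
$r\in J$ and $x\in P$ we have $\psi(rx)=\alpha_r(\pi(x))$, so $r$ acts
on $M$ as $\iota\alpha_r\bar\pi$.

Let $\beta$ be the coordinate projection of $B$ onto $Fb_0$, which has
trace $1$, and put $g:=\iota\beta\bar\pi$. If $r\in R$ acted as $g$, it
would annihilate $M/\iota B\cong P/JP$. Then $r\in J$ and
$\alpha_r=\beta$, which is impossible. So $g$ is not in the clone of
$M$.

Finally, let $S\subseteq\hat M$ be finite. The span of the coordinate
functionals of $B$ is infinite and $F^S$ is finite, so this span
contains some $\phi\ne0$ such that $\hat{\phi\bar\pi}$ vanishes on $S$.
Choose $b\in B$ with $\phi(b)=1$. The map $v\mapsto\beta(v)-\phi(v)b$
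lies in $W$, so it equals some $\alpha_r$. The action $s$ of this $r$
has finite image and satisfies $\hat s|_S=\hat g|_S$. By
Theorem~\ref{thm-module}, the clone of $M$ is not ultralocally closed.
\end{proof}

\end{document}
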